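\documentclass[12pt,showkeys,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\newcommand{\FF}{\boldsymbol{\mathcal{F}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bal}{\boldsymbol{\alpha}}

\begin{document}

\title{Exact Gravitomagnetic Stern--Gerlach Force\\ and the Weight of a Dirac Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The correspondence between the gravitomagnetic Stern--Gerlach force and the Mathisson force is extended from linearized general relativity to arbitrary spacetimes and world lines, and it is derived from the Dirac equation. We prove that a Dirac particle in a small spherical cavity presses on the wall with its weight, the Mathisson force and a hidden-momentum term, up to an error $O(\hbar^2)$. For the part of the force that changes sign with the spin, the error is $O(\hbar^3)$. The spin force has a potential energy with respect to a family of observers if and only if they follow a conformal Killing field.
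\end{abstract}

\keywords{spin-gravity coupling, Mathisson force, hidden momentum, Dirac equation}

\maketitle

\section{Introduction}

Imagine a platform that turns with constant angular velocity $\bO$ in Minkowski spacetime. Fasten to it, at a distance $\rho$ from the axis, a particle whose spin $\bS$ is parallel to $\bO$. We set $c=G=1$ and use the signature $+2$, with $[\nabla_\alpha,\nabla_\beta]V^\mu=R^\mu{}_{\nu\alpha\beta}V^\nu$. Metrics and world lines are smooth. Boldface symbols denote components in a right-handed orthonormal triad orthogonal to the 4-velocity $u$ of the particle, and an overdot denotes the Fermi--Walker derivative with respect to its proper time $\tau$.

With the Thomas precession included, a gyroscope at the position of the particle turns relative to the platform at the rate $-\gamma\bO$ per unit inertial time, where $\gamma=(1-\Omega^2\rho^2)^{-1/2}$. The spin-rotation energy~\cite{M88,HN} is therefore $\mathcal{H}=-\gamma\Omega S$. It depends on $\rho$ and gives a radial Stern--Gerlach force, per unit proper time,
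\begin{equation}\label{I1}
f=-\gamma\,\frac{d\mathcal{H}}{d\rho}=\gamma^4\Omega^3\rho\,S\,.
\end{equation}
Spacetime is flat here, so this cannot be a spin-curvature force. Beyond the linear approximation, the Stern--Gerlach force must contain something else.

\subsection{Hidden Momentum}

Let a torque-free support guide a classical pole-dipole particle along a world line with acceleration $\ba$. Under the Frenkel--Pirani condition $S^{\mu\nu}u_\nu=0$, we have $S^{ij}=\epsilon^{ijk}S_k$ in the rest frame and $\dot{\bS}=0$. Gravity exerts the Mathisson force~\cite{Math}
\begin{equation}\label{I2}
F^\mu=-\tfrac12R^\mu{}_{\nu\alpha\beta}\,u^\nu S^{\alpha\beta}\,,
\end{equation}
and the momentum $P^\mu=mu^\mu+S^{\mu\nu}a_\nu$ contains the hidden momentum $-\bS\times\ba$; see~\cite{CNZ}. The particle acts on the support with the force $F^\mu-DP^\mu/d\tau$. This is orthogonal to $u$ and equals $-m\ba+\FF$, where
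\begin{equation}\label{I3}
\FF:=\mathbf{F}+\bS\times\dot{\ba}\,.
\end{equation}
We call $\FF$ the spin force. On the platform, $\ba$ is centripetal with magnitude $\gamma^2\Omega^2\rho$ and $\dot{\ba}=\gamma^2\bO\times\ba$. Equation~\eqref{I3} then reproduces Equation~\eqref{I1} exactly.

\subsection{Stern--Gerlach Force in the Nonlinear Regime}

Mashhoon~\cite{M21} showed that the gravitomagnetic Stern--Gerlach force reduces to $\mathbf{F}$ for a particle held at rest in a weak stationary vacuum field and, to lowest order in Fermi coordinates, in a linear gravitational wave. His argument assumes that intrinsic spin behaves like an ideal gyroscope in the correspondence limit. The nonlinear extension was raised in Ref.~\cite{MMO}, where G\"odel-type spacetimes were examined. On the classical side, the weak-field force goes back to Wald~\cite{Wald}. Exact expressions for $\mathbf{F}$ in terms of gravitoelectromagnetic fields were found by Nat\'ario~\cite{Nat} and by Costa and Nat\'ario~\cite{CN}; they contain further terms besides the gradient of the gravitomagnetic field.

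On the quantum side, spin-curvature forces have been obtained from the Dirac equation by WKB and wave-packet expansions~\cite{WKB} and by the Foldy--Wouthuysen method~\cite{OST}. For the Dirac Hamiltonian near a world line, see~\cite{HN,PN}. To our knowledge, these treatments neither bound the error nor determine the force on the apparatus that holds the particle.

Our main result, proved in Section~\ref{Dirac}, does both. A Dirac particle is confined to a small spherical cavity whose center follows any timelike world line in any spacetime. If it is prepared in a level of energy $E$, the resultant of its pressure on the wall is
\begin{equation}\label{I4}
\bW=-E\,\ba+\mathbf{F}+\bS\times\dot{\ba}+O(\hbar^2)\,,
\end{equation}
and the part that is odd under spin reversal is correct up to $O(\hbar^3)$. We do not assume weak fields, stationarity, gravitational field equations, a supplementary condition or the gyroscope hypothesis. The geometric half of the proof comes first, in Section~\ref{Geo}. There we also determine the observers for whom $\FF$ has a potential energy.

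\section{Exact Spin-Gravity Coupling}\label{Geo}

Take a timelike world line with an arbitrary parameter $t$, put $N=d\tau/dt$, and choose a triad $e_i$ along it. The components of a Fermi--Walker transported spin obey
\begin{equation}\label{G1}
\frac{d\bS}{dt}=\bB\times\bS\,,\qquad B_k:=-\tfrac12\epsilon_{kij}\,g(\nabla_te_i,e_j)\,.
\end{equation}
Thus $\bB$ is the gravitomagnetic field of this frame, referred to the time $t$, and the precession is generated by $\mathcal{H}=\bS\cdot\bB$.

To differentiate $\mathcal{H}$, embed the world line and its triad in a family labeled by $\sigma$. Write $\delta=\partial_\sigma$ at $\sigma=0$. Let $w=w^0u+w^ie_i$ be the displacement vector and define
\begin{equation}\label{G2}
\Lambda_k:=\tfrac12\epsilon_{kij}\,g(\nabla_\sigma e_i,e_j)\,,\qquad \bG:=\bL-\ba\times\bw\,.
\end{equation}
From $\nabla_\sigma(Nu)=\nabla_tw$, the vector $\nabla_\sigma u$ has components $\mathbf{b}=\dot{\bw}+w^0\ba$. Moreover,
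\begin{equation}\label{G3}
\nabla_te_i=-\bB\times e_i+Na_i\,u\,,\qquad \nabla_\sigma e_i=\bL\times e_i+b_i\,u\,.
\end{equation}
The Ricci identity gives
\begin{align}\label{G4}
\partial_\sigma g(\nabla_te_i,e_j)-\partial_tg(\nabla_\sigma e_i,e_j)={}&N\,g(R(w,u)e_i,e_j)\nonumber\\
&+g(\nabla_te_i,\nabla_\sigma e_j)-g(\nabla_\sigma e_i,\nabla_te_j)\,.
\end{align}
Contract this with $\frac12\epsilon^{ijk}S_k$. The curvature term becomes $N\mathbf{F}\cdot\bw$, and by Equation~\eqref{G3} the second line becomes $\bS\cdot(\bL\times\bB)-N\bS\cdot(\ba\times\mathbf{b})$. With Equation~\eqref{G1}, we obtain
\begin{equation}\label{G5}
-\bS\cdot\delta\bB-\frac{d}{dt}(\bS\cdot\bL)=N\left[\mathbf{F}\cdot\bw-\bS\cdot(\ba\times\dot{\bw})\right].
\end{equation}
The last term can be rewritten by means of $N\bS\cdot(\ba\times\dot{\bw})=\frac{d}{dt}[\bS\cdot(\ba\times\bw)]-N(\bS\times\dot{\ba})\cdot\bw$. Hence,
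\begin{equation}\label{G6}
N\FF\cdot\bw=-\bS\cdot\delta\bB-\frac{d}{dt}(\bS\cdot\bG)\,.
\end{equation}
That is, $\FF$ is minus the functional derivative of $\int\mathcal{H}\,dt$ with respect to the world line. Equation~\eqref{G5} is a form of the known law of differential precession~\cite{Nic,CN}, with the Thomas term discussed in Ref.~\cite{Sol}. The idea of obtaining pole-dipole equations by varying the rotation of a normal frame is also known; see, for instance,~\cite{Cas}.

The vector $\bG$ has an operational meaning. Replacing $w$ by $\varepsilon(t)w$ and $\bL$ by $\varepsilon(t)\bL$ in Equation~\eqref{G6} changes $\delta\bB$ into $\varepsilon\,\delta\bB-(d\varepsilon/dt)\bG$. A gyroscope carried slowly through $d\sigma$ therefore suffers the extra rotation $d\bS=-\bG\times\bS\,d\sigma$. The gradient of $\mathcal{H}$ should be taken with the spin transported in this way. For a congruence of observers with $\xi=\partial_t=Nu$, we thus define the Stern--Gerlach force by
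\begin{equation}\label{G7}
f_\mu w^\mu:=-\frac1N\,\bS\cdot(\delta\bB+\bG\times\bB)\,,
\end{equation}
where $w$ is a connecting vector, $[\xi,w]=0$. Equation~\eqref{G6} now reads
\begin{equation}\label{G8}
\mathcal{F}_\mu w^\mu=f_\mu w^\mu-\frac1N\,\bS\cdot\partial_t\bG\,.
\end{equation}
This holds for every congruence. The last term is analogous to the induction term $-\partial_t\mathbf{A}$ in an electric field.

Under $g\mapsto e^{2\varphi}g$ and $e_i\mapsto e^{-\varphi}e_i$, both $\bL$ and $\ba\times\bw$ increase by $\nabla\varphi\times\bw$, where $\nabla\varphi$ has components $e_i(\varphi)$. Therefore $\bG$ is conformally invariant. So is $\bB$, which equals $-\bG$ for $w=\partial_t$; this is the familiar conformal invariance of Fermi--Walker transport~\cite{JW}.

Suppose that $\xi$ is a timelike conformal Killing field. It is then a unit Killing field of $\tilde g=g/N^2$. Drag the $\tilde g$-orthonormal triad $Ne_i$ along its flow. Computing $\bG$ in the metric $\tilde g$ shows that $\partial_t\bG=0$. Furthermore, $[\xi,Ne_i]=0$ implies
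\begin{equation}\label{G9}
\bB=-N\boldsymbol{\omega}\,,\qquad \omega_k=\tfrac12\epsilon_{kij}\,g(\nabla_{e_i}u,e_j)\,,
\end{equation}
where $\boldsymbol{\omega}$ is the vorticity. The observers are geodesic in $\tilde g$, so for $w\perp u$ the quantity $\bG$ is the Levi-Civita connection of the optical metric $N^{-2}(g_{\mu\nu}+u_\mu u_\nu)$ on the space of observers. We conclude that \emph{for a particle at rest in any stationary or conformally stationary spacetime, $f_\mu=\mathcal{F}_\mu$ exactly}. In particular, if $\bB\neq0$ and $\bS=s\,\bB/|\bB|$, then
\begin{equation}\label{G10}
\mathcal{F}_\mu=-\frac1N\,\partial_\mu\big(s\,|\bB|\big)\,.
\end{equation}

For a Killing field, $\dot{\ba}=\boldsymbol{\omega}\times\ba$, and $f_\mu=\mathcal{F}_\mu$ is equivalent to Equation~(5) of Ref.~\cite{Nat}. The nonlinear terms found there are thus accounted for by the redshift, the optical connection and the hidden momentum. The Stern--Gerlach force equals the Mathisson force alone, for every spin direction, precisely where $\boldsymbol{\omega}\times\ba=0$. This product is of second order for the static observers of Ref.~\cite{M21} and vanishes for those of the G\"odel-type spacetimes~\cite{MMO}.

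The gravitational-wave result of Ref.~\cite{M21} is contained in Equation~\eqref{G5}. For observers at rest in a nonrotating Fermi system, with $e_i=\partial_i+O(|\bX|^2)$, we have $\bL=0$, $\dot{\bw}=0$ and $N=1$ on the central world line. Hence $F_i=-\bS\cdot\partial_i\bB$ there, in any spacetime.

We next allow the particle to move arbitrarily relative to observers who follow a timelike field $\xi$. Since $\mathcal{F}_\mu u^\mu=0$, the redshifted work done by the spin force per unit proper time is $-\mathcal{F}_\mu\xi^\mu$. By a potential energy we mean a smooth function $\mathcal{U}(x,u,a,S)$, linear in $S$, such that
\begin{equation}\label{G11}
\frac{d\,\mathcal{U}}{d\tau}=\mathcal{F}_\mu\xi^\mu
\end{equation}
along every timelike world line with $\dot{\bS}=0$. We claim that \emph{a potential energy exists if and only if $\xi$ is a conformal Killing field}.

If $\xi$ is conformal Killing, of any causal character, displace the world line and its triad by the flow of $\xi$ and normalize the triad. Conformal invariance gives $\delta\bB=0$. Equation~\eqref{G6} then yields Equation~\eqref{G11} with
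\begin{equation}\label{G12}
\mathcal{U}=-\bS\cdot\bG=-\tfrac12S^{\mu\nu}\nabla_\mu\xi_\nu+\bS\cdot(\ba\times\boldsymbol{\xi})\,.
\end{equation}
For a particle at rest, this is $\mathcal{H}$.

Conversely, assume Equation~\eqref{G11}. At a given event, $u$, $\ba$, $\dot{\ba}$ and $\bS$ can be chosen freely. The terms containing $\dot{\ba}$ require $\mathcal{U}=\bS\cdot(\ba\times\boldsymbol{\xi}+\mathbf{V})$, with $V=V(x,u)$ orthogonal to $u$. At fixed $x$, regard $V$ as a vector field on the hyperboloid of 4-velocities, whose covariant derivative we denote by $\bar\nabla$. The terms linear in $\ba$ then give
\begin{equation}\label{G13}
\bar\nabla_{\ba}\mathbf{V}=(\nabla_u\xi)^\perp\times\ba\,,
\end{equation}
where $\perp$ denotes projection orthogonal to $u$. Thus $\bar\nabla V$ is antisymmetric, and $V$ is a Killing field of the hyperboloid.

For each Lorentz generator $Z$, Equation~\eqref{G12} applied to the Killing field $Z^\mu{}_\nu x^\nu$ of Minkowski spacetime provides such a field $V_Z$, with $\bar\nabla_{\ba}\mathbf{V}_Z=(Zu)\times\ba$. The linear map $Z\mapsto V_Z$ is injective, and the Killing fields of the hyperboloid form a space of dimension six. Hence $V=V_Z$ for some $Z$, and $(\nabla_u\xi-Zu)^\perp=0$ for all $u$. Every timelike vector is then an eigenvector of $\nabla\xi-Z$, which must be a multiple of the identity. This is the conformal Killing equation, and the claim is proved.

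Two examples show the size of the corrections to the linear correspondence. For a stationary metric $-N^2(dt-\mathcal{A}_idx^i)^2+h_{ij}dx^idx^j$, Equation~\eqref{G9} becomes $\bB=-\frac12N^2\,\mathrm{curl}_h\boldsymbol{\mathcal{A}}$. In the equatorial plane of a Kerr source with mass $M$ and angular momentum $J$, we have $N^2=1-2M/r$, $\mathcal{A}_\phi=-2J/(r-2M)$, $h_{rr}=r^2/\Delta$ and $h_{\phi\phi}=\Delta/N^2$, where $\Delta=r^2-2Mr+J^2/M^2$. It follows that $\bB=-\mathbf{J}/(Nr^3)$. For a static particle with $\bS$ parallel to $\mathbf{J}$, Equations~\eqref{G10} and~\eqref{I3} give the radial components
\begin{equation}\label{G14}
f=-\frac{SJ\sqrt\Delta\,(3r-5M)}{r^4(r-2M)^2}\,,\qquad F=-\frac{3SJ\sqrt\Delta}{r^4(r-2M)}\,.
\end{equation}
Their ratio tends to unity far from the source and diverges at the static limit.

The second example is a laboratory that corotates with a spherical Earth. We work to first order in the angular velocity $\bO$ and in $\Phi=M/r$. Then $N^2=1-2\Phi$, $h_{ij}=(1+2\Phi)\delta_{ij}$ and $\boldsymbol{\mathcal{A}}=(1+4\Phi)\,\bO\times\mathbf{x}-2\,\mathbf{J}\times\mathbf{x}/r^3$. Put $\bn=\mathbf{x}/r$, $\mathbf{g}=\nabla\Phi$ and $\bO_P=[3(\mathbf{J}\cdot\bn)\bn-\mathbf{J}]/r^3$. To the order needed,
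\begin{equation}\label{G15}
\bB=-\bO+\bO_P+2(\bO\times\mathbf{x})\times\mathbf{g}\,,\qquad \bG=2\,\mathbf{g}\times\bw\,,
\end{equation}
and Equation~\eqref{G7} gives
\begin{equation}\label{G16}
\FF=-\nabla(\bS\cdot\bO_P)+2|\mathbf{g}|\left[(\bS\cdot\bO)\,\bn+2(\bS\cdot\bn)\,\bO-3(\bS\cdot\bn)(\bO\cdot\bn)\,\bn\right].
\end{equation}
The first term is the force given in Ref.~\cite{M21}. The second comes from the motion of the laboratory and is of the same order, because $\mathbf{J}=kMr^2\bO$ at the surface with $k\approx0.33$. It does not affect the weight of a vertically polarized particle computed in Ref.~\cite{M25}. For a spin parallel to $\bO$ at the equator, however, it changes the upward force from $-3k|\mathbf{g}|S\Omega$ to $(2-3k)|\mathbf{g}|S\Omega$, which has the opposite sign.

\section{Dirac Particle in a Cavity}\label{Dirac}

We now derive the spin force from quantum mechanics. Fix a timelike world line with $0\le\tau\le\tau_0$ and a Fermi--Walker transported triad along it. Let $(\tau,\bX)$ be the associated Fermi coordinates, with $r=|\bX|$ and $\bn=\bX/r$. Extend the tetrad $e_{\hat\alpha}$ by parallel transport along the radial geodesics. Then $\partial_r=n^ie_{\hat i}$ is the unit normal to the tubes of constant $r$, and
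\begin{equation}\label{D1}
e_{\hat0}=(1+\ba\cdot\bX)^{-1}\partial_\tau+O(r^2)\,,\quad e_{\hat i}=\partial_i+O(r^2)\,,\quad \sqrt{-g}=1+\ba\cdot\bX+O(r^2)\,.
\end{equation}
We use the standard Dirac matrices $\gamma^{\hat0}=\beta$ and $\gamma^{\hat i}=\beta\alpha^i$, and put $\gamma^\mu=e^\mu{}_{\hat\alpha}\gamma^{\hat\alpha}$. The spinor derivative is $\nabla_\mu=\partial_\mu+C_\mu$, where $C_\mu$ is a real combination of the products $\gamma^{\hat\alpha}\gamma^{\hat\beta}$. On the world line, $C_0=\frac12\bal\cdot\ba$ and $C_i=0$.

A particle of mass $m>0$ is confined to $r\le\hbar\ell$ by the bag boundary condition~\cite{Bag},
\begin{equation}\label{D2}
(i\hbar\gamma^\mu\nabla_\mu-m)\psi=0\,,\qquad Q\psi=\psi\ \text{ at } r=\hbar\ell\,,\qquad Q:=-i\,n_i\gamma^{\hat i}\,.
\end{equation}
The correspondence limit is $\hbar\to0$ with $m$, $\ell$ and the geometry fixed. The radius of the cavity is thus an arbitrary fixed multiple $m\ell$ of the reduced Compton wavelength. The symmetric energy-momentum tensor
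\begin{equation}\label{D3}
T^{\mu\nu}=\hbar\,\mathrm{Im}\big(\bar\psi\gamma^{(\mu}\nabla^{\nu)}\psi\big)
\end{equation}
is conserved inside the cavity.

Let us check that the traction on the wall is purely normal, as it is in flat spacetime. The matrix $Q$ is Hermitian, its square is unity, and it anticommutes with $\beta$ and with $\gamma^A$, where $A,B$ label the three directions tangent to the world tube of the wall. Therefore,
\begin{equation}\label{D4}
\bar\psi_1Y\psi_2=0\qquad\text{if}\quad Q\psi_1=\psi_1\,,\quad Q\psi_2=\psi_2\,,\quad [Y,Q]=0\,.
\end{equation}
Let $K_{AB}=\nabla_An_B$ be the second fundamental form and put $\eta_A=\frac12(1+Q)\nabla_A\psi$. Differentiating the boundary condition and then using the Dirac equation, with $\gamma^n=iQ$, we find
\begin{equation}\label{D5}
\nabla_A\psi=\eta_A-\tfrac i2K_{AB}\gamma^B\psi\,,\qquad
\nabla_n\psi=-i\gamma^A\eta_A-\left(\frac m\hbar+\frac12K^A{}_A\right)\psi\,.
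\end{equation}
By Equation~\eqref{D4}, $\eta_A$ drops out of $\bar\psi\gamma_n\nabla_A\psi$ and $\bar\psi\gamma_A\nabla_n\psi$. What remains is real, so $T_{An}=0$. The pressure is $p=T_{nn}=-\frac\hbar2\partial_r(\bar\psi\psi)$.

The force on the cavity is the sum of the tractions, parallel transported to the center and referred to its proper time:
\begin{equation}\label{D6}
\bW(\tau):=\oint_{r=\hbar\ell}p\,\bn\,\sqrt{-g}\;dA\,.
\end{equation}
Here $dA$ is the Euclidean area element. The tractions are radial, so the cavity is a torque-free support.

To put the problem in Hamiltonian form, set $\bX=\hbar\by$ and $\mathsf{G}=\sqrt{-g}\,\beta\gamma^0$. Equation~\eqref{D2} becomes
\begin{equation}\label{D7}
i\hbar\,\mathsf{G}\,\partial_\tau\psi=\sqrt{-g}\,\beta\left(-i\gamma^j\frac{\partial}{\partial y^j}-i\hbar\gamma^\mu C_\mu+m\right)\psi\,,
\end{equation}
with all coefficients evaluated at $(\tau,\hbar\by)$. The matrix $\mathsf{G}=\sqrt{-g}\,(e^0{}_{\hat0}+e^0{}_{\hat i}\alpha^i)=1+O(\hbar^2)$ is Hermitian. It commutes with $Q$, since $n^ie^0{}_{\hat i}=\partial_r\tau=0$. Hence $\Psi=\hbar^{3/2}\mathsf{G}^{1/2}\psi$ satisfies $Q\Psi=\Psi$ on the fixed sphere $|\by|=\ell$, the total probability is $\int\Psi^\dagger\Psi\,d^3y$, and
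\begin{equation}\label{D8}
i\hbar\,\partial_\tau\Psi=H\Psi\,,\qquad H=H_0+\hbar H_1+\hbar^2H_2+\cdots\,.
\end{equation}
Here $H$ is a first-order differential operator whose coefficients are smooth in $(\tau,\by,\hbar)$ for small $\hbar$ of either sign, and the series is its Taylor expansion. From Equation~\eqref{D1}, in agreement with Ref.~\cite{HN},
\begin{equation}\label{D9}
H_0=-i\bal\cdot\nabla_{\by}+\beta m\,,\qquad H_1=(\ba\cdot\by)H_0-\tfrac i2\,\bal\cdot\ba\,.
\end{equation}

Let $\|\cdot\|_s$ be the Sobolev norm of order $s$ on the ball $|\by|\le\ell$. Let $\mathcal{D}$ be the space of spinors that have $\|\Psi\|_1<\infty$ and obey the boundary condition. We use the following known facts. The operator $H_0$ is self-adjoint on $\mathcal{D}$, with discrete spectrum that excludes zero~\cite{ALR}. Its boundary condition is elliptic, so that $\|H_0^{-1}\Psi\|_{s+1}\le c_s\|\Psi\|_s$ for $s=0,1,2,\dots$~\cite{BB}.

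The operator $H$ is symmetric on $\mathcal{D}$, because the Dirac current is conserved and its flux through the wall vanishes by Equation~\eqref{D4}. Also, $\|(H-H_0)\Psi\|_s\le c_s'|\hbar|\,\|\Psi\|_{s+1}$. For small $\hbar$, the Kato--Rellich theorem and a Neumann series therefore show that $H$ is self-adjoint on $\mathcal{D}$ and that $H^{-1}$ obeys the same estimates as $H_0^{-1}$ for $s=0,1$, uniformly in $\tau$ and $\hbar$. We call a solution of Equation~\eqref{D8} \emph{regular} if $\Psi$ and $H\Psi$ belong to $\mathcal{D}$ at $\tau=0$.

Let $E>0$ be an eigenvalue of $H_0$ whose eigenspinors all have the same parity under $\Psi(\by)\mapsto\beta\Psi(-\by)$. The lowest positive level, the $s_{1/2}$ doublet, is of this kind. Choose a normalized eigenspinor $\chi$ and define the constant vector
\begin{equation}\label{D10}
\bS:=\hbar\,\langle\chi,\boldsymbol{\mathcal{J}}\chi\rangle\,,\qquad \boldsymbol{\mathcal{J}}=-i\,\by\times\nabla_{\by}+\tfrac12\boldsymbol{\Sigma}\,.
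\end{equation}
The antiunitary map $(\Theta\Psi)(\by)=\gamma^{\hat0}\gamma^{\hat1}\gamma^{\hat3}\Psi^*(-\by)$ commutes with every $\gamma^{\hat\alpha}$ and reverses the signs of $i$ and $\by$. It preserves $\mathcal{D}$, commutes with $H_0$ and reverses $\boldsymbol{\mathcal{J}}$. Thus $\Theta\chi$ belongs to the same level and has spin $-\bS$.

We can now state the main result, in which $\FF$ is given by Equation~\eqref{I3} with the spin~\eqref{D10}.

\emph{(i) Take any normalized regular solutions with $\|\Psi(0)-\chi\|_1=O(\hbar)$. For every smooth $\bw(\tau)$ of compact support in $(0,\tau_0)$,}
\begin{equation}\label{D11}
\int\bw\cdot\big(\bW+E\,\ba-\FF\big)\,d\tau=O(\hbar^2)\,.
\end{equation}

\emph{(ii) For each $\chi$, there are such solutions, which we call prepared, whose force $\bW_\chi$ satisfies}
\begin{equation}\label{D12}
\bW_\chi=-E\,\ba+\FF+O(\hbar^2)\,,\qquad \tfrac12\big(\bW_\chi-\bW_{\Theta\chi}\big)=\FF+O(\hbar^3)\,,
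\end{equation}
\emph{uniformly for $0\le\tau\le\tau_0$.}

The tractions on different parts of the wall are of order $\hbar^{-1}$, whereas $\FF$ is of order $\hbar$. To exhibit the cancellation, we first control the solutions and then evaluate $\bW$ by virtual work.

The evolution is stable uniformly in $\hbar$. Indeed, $\zeta=H\Psi$ obeys
\begin{equation}\label{D13}
i\hbar\,\partial_\tau\zeta=\tilde H\zeta\,,\qquad \tilde H=H+i\hbar\,(\partial_\tau H)H^{-1}\,,
\end{equation}
where $(\partial_\tau H)H^{-1}$ and its time derivatives are uniformly bounded operators. The generator is a bounded perturbation of a self-adjoint operator, has the fixed domain $\mathcal{D}$ and depends smoothly on $\tau$. By Kato's theorem~\cite{Kato}, data $\zeta(0)\in\mathcal{D}$ give a unique solution that is continuous in $\mathcal{D}$ and continuously differentiable in $L^2$. Then $\Psi=H^{-1}\zeta$ is the regular solution. It has square-integrable second derivatives in space and time, which justifies Equations~\eqref{D5} and~\eqref{D6} and the use of the divergence theorem below.

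Gronwall's inequality gives $\|\zeta(\tau)\|_0\le c\|\zeta(0)\|_0$. The same bound holds for $\tilde H\zeta$, whose generator has the further bounded term $i\hbar(\partial_\tau\tilde H)\tilde H^{-1}$. With the elliptic estimates, it follows that
\begin{equation}\label{D14}
\|\Psi(\tau)\|_s\le c\,\|\Psi(0)\|_s\,,\qquad s=0,1,2\,,
\end{equation}
for all regular solutions, with $c$ independent of $\hbar$.

The prepared solutions come from the standard adiabatic expansion; see, for instance,~\cite{Nen}. Put
\begin{equation}\label{D15}
\Psi_K=e^{-iE\tau/\hbar}\sum_{k=0}^K\hbar^k\chi_k(\tau)\,,\qquad
(H_0-E)\chi_k=i\,\partial_\tau\chi_{k-1}-\sum_{j=1}^kH_j\chi_{k-j}\,,
\end{equation}
with $\chi_0=\chi$. Let $\Pi$ be the projector on the level $E$. Since $H_1$ is odd under parity, $\Pi H_1\Pi=0$, and the equation for $k=1$ is solvable. The $k$th equation determines $(1-\Pi)\chi_k$. The solvability condition of the next one determines $\partial_\tau\Pi\chi_k$, and we set $\Pi\chi_k(0)=0$ for $k\ge1$. The $\chi_k$ are thereby fixed uniquely. They lie in $\mathcal{D}$ and are smooth up to the boundary.

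The residual $\varrho=(i\hbar\partial_\tau-H)\Psi_K$ is $O(\hbar^{K+1})$ in every Sobolev norm. Let $\Psi$ be the exact solution with initial value $\Psi_K+H^{-1}\varrho$. It is regular, because initially $H\Psi=i\hbar\partial_\tau\Psi_K\in\mathcal{D}$. Duhamel's formula gives $\|\Psi-\Psi_K\|_0=O(\hbar^K)$, while Equation~\eqref{D14} gives $\|\Psi-\Psi_K\|_2=O(1)$. Taking $K=32$ and interpolating, we obtain
\begin{equation}\label{D16}
\|\Psi-\Psi_K\|_{7/4}\le c\,\|\Psi-\Psi_K\|_0^{1/8}\,\|\Psi-\Psi_K\|_2^{7/8}=O(\hbar^4)\,.
\end{equation}
After normalization, this $\Psi$ is the prepared solution. Every solution admitted in (i) differs from it by $O(\hbar)$ in the norm $\|\cdot\|_1$ at $\tau=0$, and hence at all times by Equation~\eqref{D14}. All of them therefore satisfy
\begin{equation}\label{D17}
\Psi=e^{-iE\tau/\hbar}(\chi+\eta)\,,\qquad \|\eta\|_1=O(\hbar)\,.
\end{equation}

We turn to the virtual work. Displace the central world line by $w=w^i(\tau)e_i$, with $\bw$ as in (i), keeping $t=\tau$ as the parameter. Give the displaced lines any smooth family of triads that agree with the original one near the ends. Each member of the family has its own Fermi coordinates, in which the metric is~\cite{NZ}
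\begin{equation}\label{D18}
-N^2(1+\ba\cdot\bX)^2dt^2-2(\bB\times\bX)\cdot d\bX\,dt+d\bX\cdot d\bX+O(r^2)\,.
\end{equation}
The remainder is smooth in $\sigma$, so its variation is also $O(r^2)$. At $\sigma=0$, we have $N=1$, $\bB=0$ and $\delta N=\ba\cdot\bw$.

Let $\phi^\mu$ be the displacement of the event with fixed Fermi coordinates. The variation of the metric~\eqref{D18} is then $\delta g_{\mu\nu}=2\nabla_{(\mu}\phi_{\nu)}$. The radial lines remain geodesics of unit speed during the displacement. Hence $g(\phi,\partial_r)$ is constant along each of them and equals its central value $\bw\cdot\bn$ exactly. Similar vector fields occur in the theory of extended bodies~\cite{Dix}. Since $T_{An}=0$, the divergence theorem gives the exact relation
\begin{equation}\label{D19}
\int\bw\cdot\bW\,d\tau=\frac12\int T^{\mu\nu}\delta g_{\mu\nu}\,\sqrt{-g}\;d^3X\,d\tau\,.
\end{equation}

By Equations~\eqref{D8} and~\eqref{D17}, $\hbar^3T^{\mu\nu}(\tau,\hbar\by)=T_\chi^{\mu\nu}(\by)+O(\hbar)$ in the $L^1$ norm on the ball. Here $T_\chi^{\mu\nu}$ is the energy-momentum tensor of the stationary state $\chi$ in flat spacetime. In particular, $\int|T^{\mu\nu}|\,d^3X$ is bounded, and the remainder in Equation~\eqref{D18} contributes only $O(\hbar^2)$. Therefore,
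\begin{equation}\label{D20}
\int\bw\cdot\bW\,d\tau=-\int\big(\mathcal{E}\,\delta N+\mathbf{D}\cdot\delta\ba+\mathbf{L}\cdot\delta\bB\big)\,d\tau+O(\hbar^2)\,,
\end{equation}
where, with $dV=\sqrt{-g}\,d^3X$,
\begin{equation}\label{D21}
\mathcal{E}=\int(1+\ba\cdot\bX)^2\,T^{00}\,dV\,,\quad \mathbf{D}=\int\bX\,T^{00}\,dV\,,\quad L_i=\int\epsilon_{ijk}X^jT^{0k}\,dV\,.
\end{equation}

It remains to evaluate these three moments. From $H_0\chi=E\chi$ and $\alpha^i\alpha^j=\delta^{ij}+i\epsilon^{ijk}\Sigma^k$,
\begin{equation}\label{D22}
T_\chi^{00}=E\,\chi^\dagger\chi\,,\qquad T_\chi^{0i}=\mathrm{Im}(\chi^\dagger\partial_i\chi)+\tfrac14\big[\nabla\times(\chi^\dagger\boldsymbol{\Sigma}\chi)\big]_i\,.
\end{equation}
The density $\chi^\dagger\chi$ is even in $\by$, so $\mathbf{D}=O(\hbar^2)$. The tangential components of $\boldsymbol{\Sigma}$ anticommute with $Q$, so $\bn\times(\chi^\dagger\boldsymbol{\Sigma}\chi)=0$ on the wall. The curl can thus be integrated by parts without a surface term, and we find $\mathbf{L}=\bS+O(\hbar^2)$.

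For the energy, use $T^{\hat0\hat0}=\mathrm{Re}(i\hbar\,\psi^\dagger\nabla_{\hat0}\psi)$ and Equation~\eqref{D1}. The Hermitian matrix $\frac12\bal\cdot\ba$ in $C_0$ drops out of the real part, and the lapse factors cancel. Hence $\mathcal{E}=\langle\Psi,H\Psi\rangle+O(\hbar^2)$. Since $\Psi$ is normalized, Equation~\eqref{D17} and $\Pi H_1\Pi=0$ imply
\begin{equation}\label{D23}
\langle\Psi,H\Psi\rangle=E+\langle\eta,(H_0-E)\eta\rangle+\hbar\,\langle\chi,H_1\chi\rangle+O(\hbar^2)=E+O(\hbar^2)\,.
\end{equation}
Equation~\eqref{D20} now becomes
\begin{equation}\label{D24}
\int\bw\cdot\bW\,d\tau=-\int\big(E\,\delta N+\bS\cdot\delta\bB\big)\,d\tau+O(\hbar^2)\,.
\end{equation}
This is the Stern--Gerlach law for the energy $NE+\bS\cdot\bB$, obtained from the Dirac equation. Substituting $\delta N=\ba\cdot\bw$ and Equation~\eqref{G6}, whose total derivative integrates to zero, we obtain (i).

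To prove (ii), write Equation~\eqref{D6} in the scaled variables:
\begin{equation}\label{D25}
\hbar\bW=\mathbf{q}_\hbar[\Psi]:=-\frac12\oint_{|\by|=\ell}\bn\,\frac{\partial}{\partial|\by|}\big(\Psi^\dagger\mathsf{G}^{-1/2}\beta\,\mathsf{G}^{-1/2}\Psi\big)\sqrt{-g}\;dA_{\by}\,.
\end{equation}
By the trace theorem, this quadratic form is bounded in the norm $\|\cdot\|_{7/4}$, uniformly in $\hbar$ and $\tau$. The phase in Equation~\eqref{D15} cancels in the ratio $\mathbf{R}_\chi(\tau,\hbar)=\mathbf{q}_\hbar[\Psi_K]/\|\Psi_K\|_0^2$, which is therefore smooth near $\hbar=0$. Equation~\eqref{D16} gives
\begin{equation}\label{D26}
\hbar\bW_\chi=\mathbf{R}_\chi+O(\hbar^4)=\sum_{k=0}^3\hbar^k\,\mathbf{R}_k(\tau)+O(\hbar^4)\,,
\end{equation}
uniformly in $\tau$, with smooth coefficients independent of $\hbar$. Comparison with (i), for arbitrary $\bw$, shows that $\mathbf{R}_0=0$, $\mathbf{R}_1=-E\ba$ and $\hbar\mathbf{R}_2=\FF$. This is the first relation in Equation~\eqref{D12}.

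Finally, conjugation by $\Theta$ acts on $\mathsf{G}$ and on Equation~\eqref{D7} as the substitution $\hbar\mapsto-\hbar$. Hence $\Theta H_j\Theta^{-1}=(-1)^jH_j$. The recursion~\eqref{D15} has a unique solution, so the coefficients belonging to $\Theta\chi$ are $(-1)^k\Theta\chi_k$. Moreover, $\mathbf{q}_{-\hbar}[\Theta\Psi]=-\mathbf{q}_\hbar[\Psi]$, because $\bn$ changes sign under $\by\mapsto-\by$. It follows that
\begin{equation}\label{D27}
\mathbf{R}_{\Theta\chi}(\tau,-\hbar)=-\mathbf{R}_\chi(\tau,\hbar)\,.
\end{equation}
The coefficient $\mathbf{R}_3$ is thus the same for $\chi$ and $\Theta\chi$, and it cancels in the difference of the two forces. This completes the proof of (ii).

\section{Discussion}

The pressure of a confined Dirac particle on its enclosure is governed by the energy $NE+\bS\cdot\bB$, and the variation of the spin term is the Mathisson force plus $\bS\times\dot{\ba}$. This holds along every timelike world line, in vacuum or in matter, and for strong and time-dependent fields. The hidden momentum of the Frenkel--Pirani description emerges from the calculation, although no supplementary condition was imposed. The spin force reduces to the Mathisson force exactly when $\bS\times\dot{\ba}=0$, and the two cases treated in Ref.~\cite{M21} are recovered in the linear approximation.

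For a cavity at rest in a stationary or conformally stationary field with $\boldsymbol{\omega}\ne0$, Equations~\eqref{G10} and~\eqref{D12} can be combined. The prepared states of the lowest doublet, polarized along and against $\bB$, exert forces that differ by
\begin{equation}\label{C1}
\bW_+-\bW_-=-\frac{\hbar}{N}\,\nabla\big(N|\boldsymbol{\omega}|\big)+O(\hbar^3)\,,
\end{equation}
where the gradient is taken with respect to proper distance. This is the gravitomagnetic Stern--Gerlach effect for a field of arbitrary strength.

Our estimates concern the one-particle Dirac equation on a fixed background and a spherical cavity. Their constants depend on $m$, $\ell$, the level, the duration $\tau_0$ and the geometry near the world line. Vacuum stresses, self-gravitation and traps that exert a torque have not been treated.

\end{document}
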